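\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\LL{\mathbb L}\def\OO{\mathcal O}\def\BB{\mathcal B}
\def\MM{\mathfrak M}\def\g{\mathfrak g}\def\h{\mathfrak h}
\def\bv{\mathbf v}\def\bu{\mathbf u}\def\BPS{\mathcal{BPS}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ob}{ob}\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Intersection cohomology on Enriques surfaces]{The intersection cohomology of moduli spaces of sheaves on Enriques surfaces}
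\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the intersection cohomology of the moduli space $M_{H,Y}(v,L)$ of Gieseker-semistable sheaves of odd rank on an arbitrary Enriques surface $Y$, for generic $H$ and every Mukai vector with $v^2>0$, primitive or not. Its Hodge numbers are those of the Hilbert scheme of $(v^2+1)/2$ points. More generally, in any rank the intersection Hodge numbers depend only on $v^2$, as long as $v$ is not pushed forward from the K3 cover. The proof computes them by an integral over a local field, although the moduli stack is singular.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
On a K3 surface, the moduli space of stable sheaves with primitive Mukai vector $v$ is deformation equivalent to a Hilbert scheme of points, so its topology sees only $v^2$. The search for a similar picture on an Enriques surface $Y$ began with Kim \cite{Kim}. For primitive $v$ of odd rank, Yoshioka \cite{Yos03} showed that the moduli space has the Hodge numbers of a Hilbert scheme of $Y$. Hauzer \cite{Hau} reduced primitive vectors of even rank to ranks $2$ and $4$. Nuer \cite{Nue} then settled non-emptiness and dimension for all vectors $v=mv_0$ of positive rank on an unnodal surface, and Yoshioka \cite{Yos18} treated arbitrary surfaces. By the work of Sacc\`a \cite{Sac}, Beckmann \cite{Bec} and Nuer--Yoshioka \cite{NY}, the role of the Hilbert scheme in even rank is played by a series of Calabi--Yau manifolds of odd dimension.

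The results on cohomology in this chain all require $v$ to be primitive. For $m>1$ the moduli space is singular, and the natural replacement for its cohomology is intersection cohomology. Enumerative geometry suggests that the divisibility $m$ should be invisible. Oberdieck \cite{Ob23} proved that the numerical Vafa--Witten invariants of $Y$ depend only on $v^2$ once multiple covers are removed, and he conjectured a $K$-theoretic refinement \cite{Ob24a}. For the Hodge-theoretic invariants, the independence statement of \cite{Ob24b} still allows a dependence on $m$.

Cohomological results of this kind are known for one-dimensional sheaves on toric del Pezzo surfaces \cite{MS}, for Higgs bundles \cite{KK}, and for one-dimensional sheaves on symplectic surfaces \cite{DHKSV}. The Enriques case differs in two ways. The moduli stack is neither smooth nor symplectic. Moreover, a vector of odd rank has odd square, so no autoequivalence turns it into the class of a one-dimensional sheaf.

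\subsection{Summary of Main Results}
Let $Y$ be any complex Enriques surface. We write $M_{H,Y}(v,L)$ for the moduli space of $H$-semistable sheaves with Mukai vector $v$ and determinant $L$. Our first result removes primitivity from Yoshioka's theorem.

\begin{Thm}\label{odd}
Let $v$ be a Mukai vector of positive odd rank with $v^2=2n-1>0$, and let $H$ be generic. Then $IH^*(M_{H,Y}(v,L))$ has the Hodge numbers of $Y^{[n]}$. Thus all its classes are of type $(i,i)$, and $\dim IH^{2i}$ is the coefficient of $z^it^n$ in
\[
\prod_{j\ge1}\frac1{(1-z^{j-1}t^j)(1-z^jt^j)^{10}(1-z^{j+1}t^j)}.
\]
\end{Thm}

For example, the tenfold of sheaves with rank $3$, trivial determinant and $c_2=3$ has even intersection Betti numbers $1,11,78,429,1926,5874,1926,429,78,11,1$.

Let $\pi:\tilde Y\to Y$ be the K3 cover. We call $v=(r,c_1,s)$ \emph{admissible} if $v^2>0$ and $v\notin\pi_*H^*_{\rm alg}(\tilde Y,\Z)$. The second condition always holds in odd rank. On a very general $Y$ it says exactly that $r$ and $c_1$ are not both divisible by $2$. Theorem \ref{odd} is a special case of the following.

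\begin{Thm}\label{main}
Let $v$ be admissible, with $r>0$, or with $r=0$, $c_1$ effective and $s\ne0$. Let $H$ be generic. Then the Hodge numbers of $IH^*(M_{H,Y}(v,L))$ depend only on $v^2$. They are the Hodge numbers of the smooth moduli space attached to any primitive admissible vector with the same square.
\end{Thm}

In even rank they are therefore the Hodge numbers of Sacc\`a's Calabi--Yau manifolds. We do not treat vectors pushed forward from $\tilde Y$, for which the statement can fail (Remark \ref{fail}).

The main step is an arithmetic formula. Spread out $M=M_{H,Y}(v,L)$, reduce it to a finite field $\mathbb F_q$, and put $F=\mathbb F_q((t))$. The stable locus $M^s(F)$ carries a canonical measure. Each of its points has an obstruction $\alpha\in\Br(F)=\Q/\Z$ to being represented by a sheaf over $F$.

\begin{Thm}\label{integral}
For admissible $v$ there is an explicit class $P(v,L)$ in a localized Grothendieck ring of varieties whose Hodge polynomial is that of $IH^*(M)$, and whose number of $\mathbb F_q$-points is
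\[
q^{v^2+1}\int_{M^s(F)}\exp(2\pi i\alpha).
\]
\end{Thm}

Integrating a gerbe, and comparing two such integrals by Tate duality, is the method of Groechenig--Wyss--Ziegler \cite{GWZ20}. Carocci--Orecchia--Wyss \cite{COW} applied it to sheaves on del Pezzo surfaces. The analogue of Theorem \ref{integral} for smooth stacks is proved in \cite{GWZ24}; see \cite{GWZ} for K3 surfaces. On a singular space, volumes usually differ from point counts. We express the difference by oscillatory integrals over a Bruhat--Tits building. Their stationary points are Higgs fields $E\to E(K_Y)$, and their contributions cancel because no such field is invertible.

After two sections of review, we reduce $v$ to two normal forms in Section 4. We prove Theorem \ref{integral} in Sections 5 and 6. In Section 7 we fibre the moduli spaces in torsors under Jacobians, and in Section 8 we deduce Theorems \ref{odd} and \ref{main}.

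\section{Review: Moduli spaces of sheaves on Enriques surfaces}

Put $K=K_Y$. The Mukai vector of a sheaf is $v(E)=(r,c_1,\chi(E)-r/2)$. The Mukai pairing $\langle v(E),v(E')\rangle=-\chi(E,E')$ is symmetric and unimodular. We have $\pi_*(r,c,s)=(2r,\pi_*c,s)$ and $\pi_*\pi^*=2$. Hence if $v=mv_0$ is admissible and $v_0$ is primitive, then $m$ is odd and $v_0$ is admissible.

We write $\bv=(v,L)$ for a Mukai vector together with a determinant. Since the torsion of $\Pic(Y)$ is $\Z/2$, the class $\bv/n$ is well defined for $n\mid m$. Let $p:\MM(\bv)\to M(\bv)$ be the map from the stack of semistable sheaves to its moduli space. We have $\MM(\bv)=[Q/GL_N]$, with $Q$ open in a Quot scheme \cite{HL}. For generic $H$, the stable factors of a semistable sheaf of class $jv_0$, $j\le m$, have classes in $\Z v_0$.

\begin{Thm}[\cite{Kim}]\label{kim}
Let $S$ be stable with $v(S)=s$. If $S\not\cong S(K)$, then $\Ext^2(S,S)=0$, and the moduli space is smooth of dimension $s^2+1$ at $S$. The stable sheaves with $S\cong S(K)$ are pushed forward from $\tilde Y$, and they form a locus of dimension at most $s^2/2+2$.
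\end{Thm}

In particular, no polystable sheaf with admissible Mukai vector satisfies $E\cong E(K)$.

Let $\mathcal G$ be the group of autoequivalences generated by the shift, by twists with line bundles, and by the reflections attached to $\OO_Y$ and to $\OO_C(-1)$ for $(-2)$-curves $C$. The first reflection acts by $(r,c,s)\mapsto(-2s,c,-r/2)$. The group $\mathcal G$ preserves the distinguished component of the stability manifold, and Gieseker moduli spaces are Bridgeland moduli spaces. So \cite[Theorem 1.1]{NY}, which does not assume primitivity, gives the following.

\begin{Thm}\label{NY}
Let $\bv,\bv_1$ be classes of sheaves of positive square in the same $\mathcal G$-orbit. For generic polarizations, a derived autoequivalence or anti-autoequivalence identifies dense open subsets of $M(\bv)$ and $M(\bv_1)$.
\end{Thm}

The primitive case of Theorem \ref{main} is known.

\begin{Thm}\label{primitive}
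If $v$ is primitive and admissible, then $M(\bv)$ is smooth and irreducible, and its Hodge numbers depend only on $v^2$. In odd rank they are those of $Y^{[(v^2+1)/2]}$.
\end{Thm}

Indeed, all obstruction spaces vanish, so we may deform $Y$ to a very general surface. By \cite[Theorems 1.2 and 1.3]{NY}, $M(\bv)$ is then birational to a Hilbert scheme, or to the relative Jacobian of a linear system of class $f'+df$ with $f^2=f'^2=0$ and $f.f'=1$. For given $d$ these linear systems form one family \cite{Knu}. Finally, birational manifolds with torsion canonical class have equal Hodge numbers, by the theorem of Batyrev and Kontsevich.

\section{Review: BPS sheaves and point counts}

Fix $v_0$ and $H$, and consider the abelian category of semistable sheaves whose stable factors have classes in $\Z v_0$. We keep the notation $\MM(\bu)$ for its moduli stacks. A \emph{Higgs pair} is an object $E$ of this category with a map $E\to E(K)$. The stack $\mathfrak N(\bu)$ of Higgs pairs is the $(-1)$-shifted cotangent stack of $\MM(\bu)$. It has a good moduli space $\tilde p:\mathfrak N(\bu)\to N(\bu)$, which contains $M(\bu)$ as the zero section. Its standard orientation defines a sheaf of vanishing cycles $\varphi_\bu$.

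Since the Mukai pairing is symmetric, the cohomological integrality theorem applies. We state it in Verdier dual form, together with dimensional reduction.

\begin{Thm}\label{BPS}
\begin{enumerate}
\item[(a)] {\rm(\cite[Theorem 10.2.11]{BDIKP}, after \cite{DM})} There are monodromic mixed Hodge modules $\BPS_\bu$ on $N(\bu)$ such that
\[
\bigoplus_\bu\tilde p_!\varphi_\bu\cong
\Sym\Big(\bigoplus_{\bu\ne0}\BPS_\bu\otimes H_c^*(B\mathbb G_m)\otimes\LL^{1/2}\Big).
\]
Thus for $\bu\neq0$ the complex $\tilde p_!\varphi_\bu$ lies in perverse degrees $\le-1$, and its top term is $\BPS_\bu$. Locally $\BPS_\bu$ is the sheaf of vanishing cycles of an intersection complex, so it is locally Verdier self-dual.
\item[(b)] {\rm(\cite{Kin}; for Hodge structures see \cite{KK,BDIKP})} The direct image with compact supports of $\varphi_\bu$ on $\MM(\bu)$ is $\Q[u^2]$, and $H_c^*(\mathfrak N(\bu),\varphi_\bu)\cong H_c^*(\MM(\bu))\otimes\LL^{-u^2/2}$.
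\end{enumerate}
\end{Thm}

Define
\begin{align}
\epsilon(\bv)&=\sum_{l\ge1}\frac{(-1)^{l-1}}l
\sum_{\substack{\bv_1+\dots+\bv_l=\bv\\ \bv_i\neq0}}\ \prod_{i=1}^l\LL^{-v_i^2/2}[\MM(\bv_i)],\label{eps}\\
P(\bv)&=\LL^{v^2/2}(\LL-1)\sum_{n\mid m}\frac{\mu(n)}n\,\psi_n\epsilon(\bv/n).\label{P}
\end{align}
Here $\mu$ is the M\"obius function. The Adams operation $\psi_n$ is applied to each factor $[Q]/[GL_N]$ of \eqref{eps}, and it sends $\LL^{1/2}$ to $\LL^{n/2}$. On a variety it is the $n$-th Newton polynomial in the symmetric powers. It therefore replaces the Hodge polynomial $e(x,y)$ by $e(x^n,y^n)$, and a count over $\mathbb F_q$ by a count over $\mathbb F_{q^n}$. Since $m$ is odd, only integral powers of $\LL$ occur in $P(\bv)$, and the sign convention for $\LL^{1/2}$ plays no role. Taking the plethystic logarithm in Theorem \ref{BPS} gives
\begin{equation}\label{PBPS}
e(P(\bv))=e\big(H_c^*(N(\bv),\BPS_\bv)\otimes\LL^{(v^2+1)/2}\big).
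\end{equation}

We need two arithmetic facts.

\begin{Thm}[\cite{Katz}]\label{katz}
Let $A\subset\C$ be a finitely generated ring. If two virtual varieties over $A$ have the same number of points over every finite field to which $A$ maps, then they have the same Hodge polynomial.
\end{Thm}

This applies to $P(\bv)$ after clearing denominators.

Next, let $C$ be a smooth projective geometrically connected curve over a non-archimedean local field $F$. Its \emph{index} is the least positive degree of a line bundle on $C$. Its \emph{period} is the least $j>0$ with $\Pic^j_{C/F}(F)\ne\varnothing$. Let $\ob:\Pic_{C/F}(F)\to\Br(F)$ be the obstruction to coming from a line bundle.

\begin{Thm}[\cite{Lic}]\label{lic}
Assume that the index is invertible in $F$. Then the order of the group $\ob(\Pic^0_{C/F}(F))$ is the period, and the index divides twice the period.
\end{Thm}

Lichtenbaum works over $p$-adic fields. His proof rests on Tate duality and applies in equal characteristic as well; see \cite[I.3]{Mil}.

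\section{Classification of Mukai vectors}

\begin{Lem}\label{normal}
The $\mathcal G$-orbit of a primitive admissible vector consists of admissible vectors. It contains either $(1,0,\frac12-d)$ with $d\ge1$, or $(0,\beta_0,s)$ with $\beta_0$ nef and $s\ne0$.
\end{Lem}

\begin{proof}
The generators of $\mathcal G$ preserve the parity of $r$. For even $r$ they also preserve $c_1$ modulo $\pi_*\mathrm{NS}(\tilde Y)$, since $(-2)$-curves split in $\tilde Y$. This gives the first claim.

For the second we argue by descent on the rank, as in \cite{Yos03,Hau}. Let $v_0=(r,c,s)$ with $r\ge2$. It is enough to achieve $|2s|<r$ by a twist, and then to reflect and change sign if necessary. Twisting by an isotropic class $f$ fixes $c.f$ and adds it to $s$.

Suppose $r\nmid c$. Primitive isotropic classes span $\Num(Y)$, so one of them has $r\nmid c.f$. By unimodularity we can twist so that $0<|c.f|\le r/2$, and then by a multiple of $f$ so that $|s|\le r/4$. If $r\mid c$, we twist so that $c.f=r$, and then so that $|s|\le r/2$. Equality would make $v_0$ divisible by $r$.

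We end in rank $1$ or $0$. In rank $1$ we twist to make $c=0$. In rank $0$ we make $c$ nef by a sign change and by reflections in $(-2)$-curves, and then twist to make $s\ne0$.
\end{proof}

\section{Singularities and intersection cohomology}

From now on $v=mv_0$ is admissible, and $\MM=\MM(\bv)$, $M=M(\bv)$.

Write a polystable sheaf as $E=E_1\oplus\dots\oplus E_c$ by grouping its stable summands into orbits under $-\otimes K$. Either $E_i=S_i^{a_i}\oplus S_i(K)^{b_i}$ with $S_i\not\cong S_i(K)$, in which case we put $n_i=a_i+b_i$, or $E_i=S_i^{n_i}$ with $S_i\cong S_i(K)$. We call these blocks of type I and II. Let $s_i=v(S_i)$. Fixing these numerical data stratifies $M$. The next estimate adapts an argument of Crawley-Boevey \cite{CB}.

\begin{Lem}\label{dim}
Let $\xi=[E]$ be a strictly semistable point, with $E$ polystable, and let $Z$ be its stratum. Then
\begin{enumerate}
\item[(a)] $2\dim p^{-1}(\xi)+\dim Z\le v^2-2$,
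\item[(b)] $\dim p^{-1}(\xi)+\dim Z+\ext^2(E,E)<v^2$,
\item[(c)] $\dim Z\le v^2-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Filter a sheaf $E^0\in p^{-1}(\xi)$ by $E^0\supset E^1\supset\cdots$, where $E^{j-1}/E^j=T_j^{h_j}$, the sheaf $T_j$ is a stable factor, and $h_j=\hom(E^{j-1},T_j)>0$. Choose $T_{j+1}=T_j(K)$ whenever this is possible. Then $\ext^2(T_j,E^j)=\hom(E^j,T_j(K))$ equals $h_{j+1}$ if $T_{j+1}=T_j(K)$, and $0$ otherwise. For given $E^j$, the stack of extensions $E^{j-1}$ has dimension
\[
h_j\langle v(T_j),v(E^j)\rangle+h_j\ext^2(T_j,E^j)-h_j^2.
\]
Divide the sequence $(T_j)$ into maximal runs in which $T_{j+1}=T_j(K)$. There are at least $c$ runs, and on each of them $\sum h_j^2-\sum h_jh_{j+1}\ge1$. Summing over $j$ gives
\begin{equation}\label{fibre}
2\dim p^{-1}(\xi)\le v^2-\sum_i n_is_i^2-2c.
\end{equation}

We have $\dim Z\le\sum d_i$ and $\ext^2(E,E)=\sum e_i$, where $(d_i,e_i)=(s_i^2+1,2a_ib_i)$ in type I, and $(d_i,e_i)=(s_i^2,n_i^2)$ in type II. For type II we use Theorem \ref{kim}: the class $s_i$ is an even multiple of $v_0$, so $s_i^2\ge4$ and $s_i^2/2+2\le s_i^2$.

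The left side of (a) is thus at most $v^2-c-\sum(n_i-1)s_i^2$. This proves (a), since $c\ge2$ or $n_1\ge2$.

The right side of (b) exceeds the left side by at least
\[
\sum_{i<j}n_in_j\langle s_i,s_j\rangle+\sum_i\sigma_i,
\qquad \sigma_i=\tfrac12n_i(n_i+1)s_i^2+1-d_i-e_i.
\]
If $n_i=1$, then $\sigma_i=0$. Otherwise $\sigma_i\ge n_i/2-1$ in type I, and $\sigma_i\ge n_i^2+2n_i-3$ in type II. For $c\ge2$ the first sum is positive. For $c=1$ the integer $n_1>1$ divides $m$, so $n_1\ge3$ and $\sigma_1>0$.

For (c), write $s_i=m_iv_0$. It is enough that $m^2-\sum m_i^2\ge c+1$. This holds because $m\ge3$, $\sum m_i\le m$, and every $m_i<m$.
\end{proof}

\begin{Prop}\label{sing}
The scheme $Q$ is a local complete intersection with rational singularities, and its stable locus is smooth and dense. The space $M$ has canonical singularities, and $\omega_M^{\otimes8}$ has a nowhere vanishing section $\Omega$. This section comes from a trivialization of $\lambda^{\otimes8}$ on $\MM$, where $\lambda=\det R\mathcal Hom(\mathcal E,\mathcal E)$.
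\end{Prop}

\begin{proof}
Near a sheaf $E$, the stack is cut out by $\ext^2(E,E)$ equations in a smooth stack of dimension $v^2+\ext^2(E,E)$. The stable locus is smooth of dimension $v^2$. By Lemma \ref{dim}(b) it is dense, $\MM$ is a local complete intersection, and the singular locus has codimension at least $2$. So $Q$ is normal.

Let $d=\dim Q$, and let $Q_j$ be the scheme of $j$-jets. Every component of $Q_j$ has dimension at least $(j+1)d$. We claim that the jets centred at strictly semistable points form a set of smaller dimension. We use induction on $j$, following Budur \cite{Bud}.

By the formality theorem of \cite{BMM}, the germ of $Q$ at a polystable point $E$ is the germ at the vertex of a cone $V\subset\mathbb A^{d+e}$ defined by quadrics, where $e=\ext^2(E,E)$. The $j$-jets centred at the vertex form $V_{j-2}\times\mathbb A^{d+e}$, with $V_{-1}$ a point. Since $V$ is a cone, the induction hypothesis gives $\dim V_{j-2}=(j-1)d$. So the fibre of $Q_j$ over $E$ has dimension $jd+e$. By semicontinuity, this bounds the fibre over each sheaf $S$-equivalent to $E$. Lemma \ref{dim}(b) says that the preimage in $Q$ of the stratum of $E$ has codimension greater than $e$. This proves the claim.

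Each connected component of $Q$ therefore has irreducible jet schemes. It has rational singularities by \cite{Mus}, and then so does $M$ by \cite{Bou}.

The class $u=[\OO_Y]-[\OO_Y(K)]$ in $K$-theory satisfies $u^2=2u$ and $u^3=0$, so $4u=0$. Serre duality gives $\det R\mathcal Hom(\mathcal E,\mathcal E\otimes u)=\lambda^{\otimes 2}$. Hence $\lambda^{\otimes8}$ is trivial. The stabilizers are connected, so they act trivially on $\lambda$, and $\lambda$ descends to $M$. It agrees with $\omega_M$ on $M^s$, and hence everywhere by Lemma \ref{dim}(c). Gorenstein rational singularities are canonical.
\end{proof}

\begin{Rem}\label{forms}
Let $\theta:M'\dashrightarrow M$ be a generically finite rational map between two such moduli spaces of the same dimension. Since $M$ is canonical, $\theta^*\Omega$ is regular. It is therefore a nonzero locally constant multiple of $\Omega'$.
\end{Rem}

We can now prove the first half of Theorem \ref{integral}. The corresponding statement for smooth stacks goes back to Meinhardt--Reineke \cite{MR}; see \cite{MM} for surfaces with $K.H<0$.

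\begin{Prop}\label{IH}
We have $e(IH^*(M))=e(P(\bv))$.
\end{Prop}

\begin{proof}
We first show that $\BPS_\bv$ is supported on the zero section, as in Davison's support lemma \cite{Dav}. A polystable Higgs pair is the sum of a pair with zero field and a pair with invertible field. The first summand is nonzero by admissibility. Suppose that the second is nonzero too. The two summands have disjoint supports in the total space of $K$. So \'etale locally near this point, $\tilde p$ is the product of the corresponding maps for the summands. By the Thom--Sebastiani theorem, $\tilde p_!\varphi_\bv$ lies there in perverse degrees $\le-2$. Hence $\BPS_\bv$ vanishes near the point.

Thus $\BPS_\bv$ is a perverse sheaf on $M$. By Theorem \ref{BPS}, $\BPS_\bv[1]$ is a direct summand of $p_!\Q[v^2]$. For a strictly semistable point $\xi\in Z$ we get
\[
\mathcal H^i(\BPS_\bv)_\xi\subset H_c^{i-1+v^2}(p^{-1}(\xi)),
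\]
and this vanishes for $i\ge-\dim Z$ by Lemma \ref{dim}(a). By local self-duality, the Verdier dual satisfies the same support condition. So $\BPS_\bv$ is the intermediate extension of its restriction to $M^s$, which is $\Q\otimes\LL^{-(v^2+1)/2}$. Now apply \eqref{PBPS}.
\end{proof}

\section{Volumes over local fields}

Choose a finitely generated ring $A\subset\C$ over which $Y$, $H$, $\Omega$ and the stacks in \eqref{eps} are defined. We enlarge $A$ whenever necessary, so that $2m$ is invertible and the finitely many constructible conditions that we use hold in every fibre. In particular, in every fibre the stable locus is dense, and no polystable sheaf of class $\bv$ is fixed by $-\otimes K$.

Let $A\to k=\mathbb F_q$ be a homomorphism, and put $F=k((t))$ and $\OO_F=k[[t]]$. We give $M^s(F)$ the measure $|\Omega|^{1/8}$, normalized by $\vol\OO_F=1$. The gerbe $\MM^s\to M^s$ defines a function $\alpha:M^s(F)\to\Q/\Z$. By unimodularity some determinant line bundle on $\MM$ has weight $m$, so $m\alpha=0$. We write $\epsilon_{q^n}$ for \eqref{eps} evaluated by counting points over $k_n=\mathbb F_{q^n}$.

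\begin{Thm}\label{volume}
If $\alpha_0\in\Q/\Z$ has order $n\mid m$, then
\[
\vol\{z\in M^s(F):\alpha(z)=\alpha_0\}=(1-q^{-1})\,q^{-v^2/2}\,\tfrac1n\,\epsilon_{q^n}(\bv/n).
\]
\end{Thm}

The primitive $n$-th roots of unity add up to $\mu(n)$. So Theorem \ref{volume} and Proposition \ref{IH} together give Theorem \ref{integral}. The proof of Theorem \ref{volume} takes up the rest of this section.

\subsection{A local model}
Fix $\xi\in M(k)$, represented by a polystable sheaf $E_0$ on $Y_k$. Let $M_\xi\subset M^s(F)$ be the set of points that specialize to $\xi$ and have $\alpha=\alpha_0$.

Let $S$ be the sum of the distinct indecomposable summands of $E_0\oplus E_0(K)$. Then $\Lambda=\End(S)$ is a product of finite fields. For a finite $\Lambda$-module $N$ put
\[
\g^i(N)=\Ext^i(N\otimes_\Lambda S,N\otimes_\Lambda S),\qquad \h(N)=\g^2(N)^\vee.
\]
Over $\bar k$ these are spaces of quiver representations on $N$. We may thus form words in their elements, and speak of nilpotent or irreducible elements. A strictly unital minimal $A_\infty$-structure on $\Ext^*(S,S)$ defines a noncommutative power series
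\[
R(x)=\sum_{l\ge2}m_l(x,\dots,x)\in\g^2(N),\qquad x\in\g^1(N).
\]
We use the standard description of extensions by twisted complexes \cite[Section 7]{Kel}; compare \cite{Toda}. The category of iterated extensions of summands of $S$ is equivalent to the category of pairs $(N,x)$ with $x$ nilpotent and $R(x)=0$. Morphisms are the $\Lambda$-linear maps commuting with $x$. The complex
\begin{equation}\label{cx}
\g^0(N)\xrightarrow{\ \mathrm{ad}\,x\ }\g^1(N)\xrightarrow{\ dR_x\ }\g^2(N)
\end{equation}
computes $R\Hom(E,E)$. There is a similar complex for two different sheaves, and morphisms act on these complexes by composition. All this is compatible with flat families over Artin $k$-algebras.

Let $D$ be the central division algebra over $F$ attached to $\alpha_0$. It contains $k_n$ and a uniformizer $\Pi$ normalizing $k_n$, with $\Pi^n=t$. A point of $M_\xi$ is the same as a sheaf on $Y_F$ with an action of $D$ which is geometrically $E^{\oplus n}$, where $E$ is stable and specializes to $\xi$. By Langton's theorem \cite[2.B]{HL}, such a sheaf has a semistable model over $\OO_F$. By the Grothendieck existence theorem, it therefore corresponds to a solution of $R(x)=0$ over $F$ that is \emph{topologically nilpotent}, meaning that long words in $x$ tend to $0$.

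The underlying $\Lambda\otimes D$-module $N$ of this solution is determined by $E_0$. If no module of the required dimensions exists, then $\xi$ contributes nothing below. Let $\g^i,\h$ be the spaces of $D$-linear elements of the $F$-vector spaces $\g^i(N),\h(N)$, and let $G=\Aut_{\Lambda\otimes D}(N)$. Then
\[
M_\xi=\mathcal S/G,
\]
where $\mathcal S\subset\g^1$ is the set of topologically nilpotent, absolutely irreducible solutions of $R(x)=0$.

The spaces $\g^i$ are forms of $\Ext^i(E_0,E_0)\otimes F$. These representations of $\Aut(E_0)$ are self-dual, because $\ext^i(T,T')=\ext^i(T',T)$ for stable factors $T,T'$. So their $k$-rational volume forms are invariant, and they define Haar measures on $\g^i$ and $G$. We give $\mathcal S$ the Leray measure $|dx/dR|$.

Dividing the Leray form by the volume form of $G/F^\times$ gives the generator of $\lambda$ defined by \eqref{cx}. Its eighth power and $\Omega$ both generate $\lambda^{\otimes8}$ on any semistable model over a finite extension of $\OO_F$. So they have the same absolute value. With $\bar G=G/t^\Z$, we obtain
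\begin{equation}\label{leray}
\vol M_\xi=(1-q^{-1})\vol(\mathcal S/\bar G).
\end{equation}
The factor is the volume of the stabilizer $F^\times/t^\Z$.

\subsection{An oscillatory integral}
Let $\BB$ be the extended Bruhat--Tits building of $G$. A point $y\in\BB$ is a norm on $N$, that is, a decreasing filtration $(N_{\ge s})_{s\in\R}$ by $\Lambda\otimes\OO_D$-lattices with $\Pi N_{\ge s}=N_{\ge s+1/n}$. The group $\R$ acts by shifting the index. For $U=\g^i$ or $\h$, let $U_{y,\ge s}$ and $U_{y,>s}$ consist of the elements that raise the filtration by at least $s$ and by more than $s$. These are the filtrations of Moy--Prasad \cite{MP}. Let $G_y$ be the stabilizer of $y$, and put $G_{y,>0}=1+\g^0_{y,>0}$.

After an unramified extension, $y$ is diagonal in some basis. The weights of $\g^i$ are symmetric under change of sign, and so $\vol\g^i_{y,\ge0}\cdot\vol\g^i_{y,>0}=q^{-\dim_F\g^i}$. Equivalently,
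\begin{equation}\label{lattice}
\vol\g^i_{y,>0}=q^{-(\dim_F\g^i+\dim_k\gr_0\g^i)/2}.
\end{equation}
Fix a character $\Psi$ of $F$ that is trivial on $t\OO_F$ but not on $\OO_F$. Give $\h$ the measure dual to that of $\g^2$. The annihilator of $\h_{y,\ge-s}$ is then $\g^2_{y,>s}$.

The quotient $\BB/G$ is the set of isomorphism classes of the graded modules $\gr_yN$. Such a class consists of finitely many jumps $s\in[0,1/n)$, together with $\Lambda\otimes k_n$-modules $\gr_sN$. So $\BB/G$ is a finite union of open simplices. We integrate over it with respect to the Euler characteristic $\chi$, which gives an open $d$-cell the mass $(-1)^d$. Put
\[
\kappa(y)=\frac{\dim_k\gr_0N}{\dim_FN},\qquad\text{so that}\quad\sum_{s\in\R/\Z}\kappa(y+s)=1.
\]
For real $\tau\ge0$ let
\[
X_{y,\tau}=\{(x,\omega)\in\g^1_{y,\ge0}\times\h_{y,\ge-\tau}: x\text{ is topologically nilpotent}\},
\qquad X_\tau=\bigcup_yX_{y,\tau}.
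\]
The next lemma is a version of Kottwitz's Euler--Poincar\'e function \cite{Kot}.

\begin{Lem}\label{unfold}
For any bounded measurable $G$-invariant function $f$,
\[
\int_{X_\tau/\bar G}f=\int_{\BB/G}\frac{\kappa(y)}{\vol G_y}\Big(\int_{X_{y,\tau}}f\Big)\,d\chi(y).
\]
The same holds with $\mathcal S$ and $\mathcal S\cap\g^1_{y,\ge0}$ in place of $X_\tau$ and $X_{y,\tau}$, provided that the sets $\mathcal S\cap\g^1_{y,\ge0}$ have finite volume.
\end{Lem}

\begin{proof}
Subdivide $\BB/G$ into finitely many open polyhedral cells, and lift them to $\BB$ so that $\kappa$, $G_y$ and $X_{y,\tau}$ are constant on each. The right side equals $\int f\gamma$, where
\[
\gamma=\sum_{\text{cells}}(-1)^{\dim}\,\frac{\kappa(y)}{\vol G_y}\,\mathbf 1_{X_{y,\tau}}.
\]
It suffices to show that $\int_{\bar G}\gamma(gz)\,dg=1$ for almost all $z=(x,\omega)\in X_\tau$. Let $\BB_z=\{y:z\in X_{y,\tau}\}$. The orbital integral is
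\[
\int_{\BB_z/\Z}\kappa\,d\chi=\chi(\BB_z/\R),
\]
provided that $\BB_z/\R$ is compact.

Since $\xi$ is a limit of stable points, almost every $x$ is absolutely irreducible. Such an $x$ generates, together with $\Lambda\otimes\OO_D$, an order in $\End_F(N)$. So it preserves only finitely many lattices up to scaling, and $\BB_z/\R$ is compact. In each apartment, $\BB_z$ is defined by weak linear inequalities. Thus $\BB_z/\R$ is a nonempty compact convex polyhedron, and its Euler characteristic is $1$. The proof for $\mathcal S$ is identical.
\end{proof}

Let $W(x,\omega)=\langle\omega,R(x)\rangle$, and define
\[
I_\xi(\tau)=\int_{X_\tau/\bar G}\Psi(W).
\]
Applying Lemma \ref{unfold} and integrating over $\omega$ gives
\begin{equation}\label{tube}
I_\xi(\tau)=\int_{\BB/G}\frac{\kappa(y)}{\vol G_y}\cdot
\frac{\vol\{x\in\g^1_{y,\ge0}\text{ top.\ nilpotent}:R(x)\in\g^2_{y,>\tau}\}}{\vol\g^2_{y,>\tau}}\,d\chi(y).
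\end{equation}
We show that $I_\xi(0)$ is a point count, that $I_\xi(\tau)$ tends to a volume, and that $I_\xi$ is constant.

\begin{Lem}\label{zero}
We have $\sum_{\xi\in M(k)}I_\xi(0)=q^{-v^2/2}\frac1n\epsilon_{q^n}(\bv/n)$.
\end{Lem}

\begin{proof}
Only the cells with jumps $0=s_1<\dots<s_l<1/n$ contribute, and they have dimension $l-1$. For $\tau=0$ the condition in \eqref{tube} says that $x$ induces a nilpotent solution on each $\gr_{s_j}N$. This solution is a semistable sheaf $E_j$ on $Y_{k_n}$. The classes $\bv_j$ of these sheaves add up to $\bv/n$.

We have $\sum_i(-1)^{i+1}\dim_F\g^i=v^2$ and $\sum_i(-1)^{i+1}\dim_k\gr_0\g^i=n\sum_jv_j^2$. By \eqref{lattice}, the tuple $(E_j)$ is therefore counted with the weight
\[
(-1)^{l-1}\,\kappa\; q^{-v^2/2}\prod_j\frac{(q^n)^{-v_j^2/2}}{|\Aut E_j|},
\qquad \kappa=\frac1n\cdot\frac{\dim\gr_{s_1}N}{\sum_j\dim\gr_{s_j}N}.
\]
Every tuple of total class $\bv/n$ occurs for exactly one $\xi$, namely the class of the direct image of $\bigoplus E_j$ on $Y_k$. Averaging over cyclic permutations replaces $\kappa$ by $1/(nl)$, and we obtain \eqref{eps}.
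\end{proof}

\begin{Lem}\label{infty}
As $\tau\to\infty$ through the integers, $I_\xi(\tau)\to\vol(\mathcal S/\bar G)$.
\end{Lem}

\begin{proof}
For integral $\tau$ the cells in \eqref{tube} do not depend on $\tau$. By Lemma \ref{unfold}, it suffices to show that the last fraction in \eqref{tube} tends to the Leray volume of $\mathcal S\cap\g^1_{y,\ge0}$, and that this volume is finite. Near a stable solution $R$ is a submersion, and the convergence is clear. So we must show that the contribution of a shrinking neighbourhood of the strictly semistable solutions tends to $0$, uniformly in $\tau$.

This property is local. It is unaffected by multiplying the equations by an invertible matrix, by adding free variables, and by adding variables together with equations that set them to zero. For a complete intersection, it therefore depends only on the germ of the zero scheme, with its strictly semistable locus, up to smooth factors. The family of sheaves on $R^{-1}(0)$ is versal, and $R^{-1}(0)$ has the expected dimension by Proposition \ref{sing}. So we may check the property on the form of $Q_F$ twisted by $\alpha_0$.

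Over $\C$, embed $Q$ equivariantly with codimension $c$ in a smooth variety. Let $\Sigma\subset Q$ be the strictly semistable locus. Choose an equivariant log resolution of $Q$ and $\Sigma$ which is the blow-up of $Q$ away from $\Sigma$. For each divisor over $\Sigma$, let $a_i$ be the order of the ideal of $Q$, and $b_i$ the order of the Jacobian. The jet estimate in Proposition \ref{sing} gives $b_i\ge ca_i$ \cite{Mus}. We spread this resolution out over $A$, and twist it.

Take local coordinates $u_i$ for the divisors over $\Sigma$, and $u_0$ for the divisor that dominates $Q$. Up to units, the equations have size $|u_0|\prod|u_i|^{a_i}$, and the Jacobian has size $|u_0|^{c-1}\prod|u_i|^{b_i}$. Integrate first over $u_0$. The volume of the tube of radius $\eta$, divided by $\eta^c$, is then bounded by a constant times $\int\prod|u_i|^{b_i-ca_i}$. In charts without $u_0$ the same bound holds, because $\eta^{-c}\le\prod|u_i|^{-ca_i}$ on the tube. The integrand is bounded and independent of $\eta$. Its integral over a shrinking neighbourhood of $\{\prod u_i=0\}$ tends to $0$.
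\end{proof}

\subsection{Stationary phase}

\begin{Lem}\label{constant}
The function $I_\xi(\tau)$ is independent of $\tau$.
\end{Lem}

\begin{proof}
\emph{Step 1: the jumps.} Fix $z$ and a closed alcove. The condition $z\in X_{y,\tau}$ is a system of inequalities in $\tau$ and the jumps $s_i$ of $y$. They have the form $s_i-s_j\ge c$ or $s_i-s_j+\tau\ge c$, with $c\in\frac1n\Z$. So the least possible $\tau\ge0$ lies in $\frac1e\Z$, for an integer $e$ depending only on $\dim N$. Thus $X_\tau$ jumps only at points of $\frac1e\Z$. Fix such a point $\tau>0$, and put $\tau'=\tau-1/e$. We must show that $I_\xi(\tau)=I_\xi(\tau')$.

An element $z\in X_{y,\tau}$ has a \emph{symbol} $\bar z=(\bar x,\bar\omega)$, whose components act on $\gr_yN$ with degrees $0$ and $-\tau$. The component $\bar x$ is nilpotent. We claim that $z\in X_{\tau'}$ if and only if the pair $\bar z$ is nilpotent.

If $\bar z$ is nilpotent, perturb $y$ along the socle filtration of $\bar z$. For the new norm $y'$ we have $x\in\g^1_{y',\ge0}$ and $\omega\in\h_{y',>-\tau}$, so $z\in X_{\tau'}$. Conversely, let $z\in X_{\tau'}$, and consider a word in $z$ that has $i$ letters $\omega$. Its valuation plus $i\tau$ tends to infinity with its length, because $\tau'<\tau$ and $x$ is topologically nilpotent. This statement does not depend on the norm. Hence long words in $\bar z$ vanish.

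Now put
\[
\Phi(y,\bar z)=\frac1{\vol G_{y,>0}}\int_{z\text{ with symbol }\bar z}\Psi(W).
\]
Lemma \ref{unfold} gives
\begin{equation}\label{jump}
I_\xi(\tau)-I_\xi(\tau')=\int_{\BB/G}\kappa(y)\sum_{\bar z}\frac{\Phi(y,\bar z)}{|\Aut\bar z|}\,d\chi(y),
\end{equation}
where the sum is over isomorphism classes of symbols that are not nilpotent.

\emph{Step 2: critical symbols.} Translation by $(x',\omega')\in\g^1_{y,\ge\tau}\times\h_{y,\ge0}$ preserves symbols, since $\tau>0$. Modulo $t\OO_F$, it changes $W$ by
\[
\langle\omega',R(x)\rangle+\langle\omega,dR_x(x')\rangle.
\]
This is linear in $(x',\omega')$, and modulo $t\OO_F$ it depends on $z$ only through $\bar z$. So $\Phi(y,\bar z)=0$ unless
\[
R(\bar x)=0\quad\text{and}\quad\bar\omega\circ dR_{\bar x}=0.
\]
We call such symbols \emph{critical}. Testing against $D$-linear variations suffices here, because the gradient is $D$-linear and the trace pairing on $D$-linear maps is perfect, $n$ being invertible in $k$.

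Regard a critical symbol as acting on the finite $\Lambda$-module $\gr_yN/(t-1)$, which is graded by $\R/\Z$. Then $\bar x$ defines a sheaf $\bar E$ with the same stable factors as $E_0^{\oplus n}$. By \eqref{cx}, $\bar\omega$ is an element of
\[
\Ext^2(\bar E,\bar E)^\vee=\Hom(\bar E,\bar E(K)).
\]
So $\bar z$ is a Higgs pair. By the functoriality of Serre duality, morphisms of Higgs pairs are the $\Lambda$-linear maps commuting with $\bar x$ and $\bar\omega$.

The Higgs field is not invertible, because $E_0\not\cong E_0(K)$. If $\bar z$ is not nilpotent, then neither is the field. The Fitting decomposition of the field therefore gives a canonical $\bar z$-invariant splitting
\[
\gr_yN=N'\oplus N'',\qquad N'\ne0,\quad N''\ne0,
\]
with the field nilpotent on $N'$ and invertible on $N''$. The summands are graded and stable under $k_n$ and $\Pi$.

\emph{Step 3: cancellation.} Let $\mathcal C$ be the set of isomorphism classes of pairs $(\gr_yN,\bar z)$ with $\bar z$ critical and not nilpotent. It is a finite union of polyhedral cells, and \eqref{jump} is the integral of $\kappa\Phi/|\Aut|$ over $\mathcal C$. The torus $(\R/\Z)^2$ acts on $\mathcal C$ by shifting the gradings of $N'$ and $N''$ separately. The action has finite stabilizers and preserves $|\Aut|$.

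We claim that it also preserves $\Phi$. Lift the splitting to a splitting of the filtered module $N$, and let $y_\delta$ be obtained by shifting one summand by $\delta$. It is enough to show that $\Phi(y_\delta,\bar z)=\Phi(y,\bar z)$ for small $\delta\ne0$. Mark with $+$ the off-diagonal block whose degree is raised by the shift.

The elements with symbol $\bar z$ at $y_\delta$ are exactly those whose symbol at $y$ is $\bar z+u$ for some $u\in\gr_0^+\g^1\times\gr^+_{-\tau}\h$. By Step 2, only the critical symbols $\bar z+u$ contribute. Such a symbol is an extension of the two Higgs pairs $N'$ and $N''$, so it splits uniquely. Hence the critical symbols $\bar z+u$ form one free orbit of the group
\[
1+\gr_0^+\g^0=G_{y_\delta,>0}/G_{y,>0}.
\]
They contribute equally, since $W$ is $G$-invariant. Their number cancels the change in $\vol G_{y,>0}$, which proves the claim.

Finally, write $\kappa=\kappa'+\kappa''$ according to $\gr_0N=N'_0\oplus N''_0$. The function $\kappa'\Phi/|\Aut|$ is constant along the circles obtained by shifting $N''$. A circle has Euler characteristic $0$, so the integral of this function vanishes. Shifting $N'$ gives the same result for $\kappa''$. Thus \eqref{jump} is zero.
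\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
By \eqref{leray} and Lemmas \ref{infty} and \ref{constant}, we have $\vol M_\xi=(1-q^{-1})I_\xi(0)$. Sum over $\xi$ and apply Lemma \ref{zero}.
\end{proof}

\section{Irreducibility and Jacobian fibrations}

We return to the complex numbers. The first result uses Mukai's argument, as in \cite[Theorem 6.1.8]{HL} and \cite[Section 8]{Nue}.

\begin{Lem}\label{irred}
If $v$ has odd rank, then $M$ is irreducible.
\end{Lem}

\begin{proof}
Let $M_1$ be an irreducible component. There is a smooth projective variety $T$, with a family $\mathcal E$ of semistable sheaves, that maps generically finitely onto $M_1$. Indeed, for $l\gg0$ the stable pairs $\OO_Y(-lH)\to E$ with $E$ semistable have a fine projective moduli space \cite{LP}, which dominates $M$. Take for $T$ a resolution of a suitable subvariety.

Let $S$ be stable of class $\bv$. Then $\Ext^2(S,\mathcal E_t)=\Hom(\mathcal E_t,S(K))^\vee=0$, because $\det S(K)=L+K$. So $R\mathcal Hom(S,\mathcal E)$ is represented by a map $V_0\to V_1$ of vector bundles on $T$ whose ranks differ by $v^2=\dim T-1$. This map fails to be injective exactly where $\mathcal E_t\cong S$.

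By the Porteous formula, $c_{\dim T}(V_1-V_0)$ is positive for general $S\in M_1$, and zero for $S\notin M_1$. By Grothendieck--Riemann--Roch it does not depend on $S$. So $M_1$ contains the dense subset $M^s$.
\end{proof}

We write $\mathcal Pic^j$ for the stack of line bundles of degree $j$, and $\Pic^j$ for its coarse space.

\begin{Prop}\label{fibration}
Let $v_0$ be one of the normal forms of Lemma \ref{normal}, and let $m\ge3$. For a suitable generic $H$ there are a primitive admissible class $\bv'$ with $v'^2=v^2$, dense open subsets $U\subset M^s(\bv)$ and $U'\subset M(\bv')$, and a family $C\to B$ of smooth connected projective curves over a smooth variety, with the following properties.
\begin{enumerate}
\item[(a)] The stack $\mathfrak U=p^{-1}(U)$ is a torsor over $B$ under $\mathcal Pic^0_{C/B}$. For some $j$, the stack $\mathfrak U'=p^{-1}(U')$ is its twist by $\mathcal Pic^j_{C/B}$.
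\item[(b)] There is a line bundle on $C$ of odd degree on the fibres.
\item[(c)] There is a $B$-morphism $\theta:U'\to U$ that is equivariant for multiplication by a nonzero integer on $\Pic^0_{C/B}$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Even rank.} Here $v=(0,\beta,\chi)$, with $\beta=m\beta_0$ nef and $\chi\neq0$. The system $|L|$ is base point free of dimension $\beta^2/2$, and its general member is smooth and connected of genus $g=\beta^2/2+1$ \cite{CD}. Let $B\subset|L|$ be the set of smooth members, and let $\bv'=((0,\beta,1),L)$. Let $U$ and $U'$ consist of the line bundles on these curves. Then (a) is clear, and (b) holds because $2\nmid\beta$.

The integer $g-1$ is a multiple of the divisibility of $\beta$, so it is the degree of a line bundle coming from $Y$. Hence $U'\cong\Pic^1$ and $U\cong\Pic^\chi$, and the $\chi$-th power map gives (c).

It remains to prove density. By Yuan's theorem \cite{Yuan}, the stack of pure sheaves with support cycle $aC_0$, for $C_0$ integral, has dimension at most $(aC_0)^2/2$. A pure sheaf with arbitrary support has a filtration by such sheaves with distinct $C_0$, and $\Ext^2$ vanishes between different factors. So all fibres of $\MM\to|L|$ have dimension at most $\beta^2/2$. As $\MM$ has pure dimension $\beta^2$, each of its components dominates $|L|$. The same argument applies to $\bv'$.

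\emph{Odd rank.} Here $v=m(1,0,\frac12-d)$. Choose an elliptic fibration $\rho:Y\to\P^1$ with fibre $2f$, where $f$ is a half-fibre. Put $\bv'=(v+(0,2f,0),L+2f)$. This class is primitive because $m$ is odd, and $v'^2=v^2$. Take $H$ so close to the ray of $f$ that a torsion-free sheaf of class $v$ or $v'$ is stable as soon as its restriction to the generic fibre is stable over $\C(\P^1)$ \cite[5.3]{HL}.

We use the spectral construction. Let $J\to\P^1$ be the Jacobian fibration. It is a rational elliptic surface \cite{CD}, with zero section $\sigma$ and fibre $-K_J$. The class $\Gamma=m(\sigma-dK_J)$ is big and base point free. It satisfies $\Gamma^2=v^2$, $-K_J.\Gamma=m$ and $\Gamma.\sigma=m(d-1)$. If $g$ is its genus, Riemann--Roch gives
\begin{equation}\label{count}
\dim|\Gamma|+g=v^2+1.
\end{equation}

A general $C\in|\Gamma|$ is smooth and connected. It lies in the identity component $J^0$ of the smooth locus of $J\to\P^1$, and it is \'etale over the two points below the double fibres. Its generic point is a point of the Jacobian. By Tsen's theorem, this point is represented by a line bundle on the generic fibre of $Y\times_{\P^1}C\to C$.

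This line bundle extends to a line bundle $\mathcal L$ of degree $0$ on every component of every fibre. Indeed, $J^0=\Pic^0_{Y/\P^1}$ away from the double fibres. At a double fibre, every section of $J^0$ over the complete local ring lifts to $\Pic^0_{Y/\P^1}$ \cite[9.5--9.6]{BLR}.

Let $E$ be the direct image of $\mathcal L$ on $Y$, a vector bundle of rank $m$. Its determinant is trivial on the generic fibre and has degree $0$ on all fibre components. So $c_1(E)=af$ for an integer $a$. For general $C$, the bundle $\mathcal L$ has cohomology only on the fibres over the points of $C\cap\sigma$. These are transverse intersections on smooth fibres, so $\chi(E)=-\Gamma.\sigma=m(1-d)$. Thus $v(E)=v+(0,af,0)$.

Twisting $E$ by $\OO_Y(f)$ adds $m$ to $a$. Twisting $\mathcal L$ by a point of $C$ adds $2$ to $a$. Twisting $E$ by $K$ changes its determinant by $K$. We may therefore arrange that $E$ has class $\bv$.

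On the geometric generic fibre, $E$ is a sum of $m$ distinct conjugate line bundles. Hence $E$ is stable, it determines $C$, and $\rho_*\mathcal End(E)=\OO_C$. For $\mathcal N\in\Pic(C)$ we have $\rho_*\mathcal Hom(E,E\otimes_{\OO_C}\mathcal N)=\mathcal N$. So $\Pic^0(C)$ acts freely on the sheaves of this kind.

By \eqref{count} and Lemma \ref{irred}, these sheaves are dense in $M$. Moreover, the general fibre of the resulting rational map $M\dashrightarrow|\Gamma|$ is a finite union of orbits. The orbits are complete and pairwise disjoint. By Zariski's main theorem, those parametrized by a small enough open subset $B$ of the Stein factorization fill an open subset $U\subset M^s$. Their twists by line bundles of degree $1$ likewise fill an open subset $U'$ of the irreducible variety $M(\bv')$. This proves (a). The pullback of $\OO_{\P^1}(1)$ has degree $m$, which proves (b).

For (c), choose a divisor $\Delta$ on $Y$ with $\Delta.f=1$. Then $R\rho_*E(\Delta)$ is a complex of rank $2$ on $C$. Its determinant defines a map $U\to\Pic^b_{C/B}$ that is equivariant for multiplication by $2$, where $b=\chi(E(\Delta))+2g-2$. Now $m$ divides $\chi(E(\Delta))$, and both $\Pic^m$ and $\Pic^{2g-2}$ have sections. Hence $2[U]=0$ in $H^1(B,\Pic^0)$. Since $m$ is odd,
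\[
m[U']=m[U]+m[\Pic^1]=[U],
\]
which gives $\theta$.
\end{proof}

\section{$IH^*(M_{H,Y}(mv_0,L))$ depends only on the dimension}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{primitive} we may assume that $m\ge3$. Write $\mathcal I(\bv)=\int_{M^s(F)}\exp(2\pi i\alpha)$. Intersection cohomology is pure. So by Theorems \ref{integral} and \ref{katz}, it suffices to find a primitive admissible $\bv'$ of the same square such that, after enlarging $A$, we have $\mathcal I(\bv)=\mathcal I(\bv')$ for every $A\to k$.

Nowhere dense closed subvarieties have measure zero. The birational maps of Theorem \ref{NY} preserve $\alpha$ up to sign, and the sign is immaterial by Theorem \ref{volume}. By Remark \ref{forms} they preserve $\Omega$ up to constants, which we may take to be units of $A$. So they preserve $\mathcal I$. By Lemma \ref{normal}, we may thus assume that we are in the situation of Proposition \ref{fibration}.

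The forms $\Omega$ on $U$ and $\Omega'$ on $U'$ are invariant under translation, because the fibres over $B$ are complete. They therefore come from two sections of the same line bundle $(\omega_B\otimes\det\mathrm{Lie}(\Pic^0)^\vee)^{\otimes8}$ on $B$. Remark \ref{forms}, applied to $\theta$, shows that the ratio of these sections is constant. Again we may take it to be a unit of $A$. By Fubini's theorem, it remains to show that for each $b\in B(F)$,
\begin{equation}\label{fib}
\int_{U_b(F)}\exp(2\pi i\alpha)=\int_{U'_b(F)}\exp(2\pi i\alpha),
\end{equation}
where both measures come from one Haar measure on $\Pic^0_{C_b}(F)$. On both torsors we have $\alpha(z\otimes\mathcal N)=\alpha(z)+\ob(\mathcal N)$. On $U'_b(F)$ we have $\alpha=0$, because $v'$ is primitive. By Proposition \ref{fibration}(b), the index of $C_b$ divides a fixed odd integer, which we may assume is invertible in $A$.

Suppose that $U'_b(F)\ne\varnothing$. Then $\ob$ vanishes on $\Pic^0_{C_b}(F)$. By Theorem \ref{lic}, the period is $1$ and the index divides $2$. So the index is $1$. A line bundle of degree $j$ on $C_b$ then identifies $\mathfrak U_b$ with $\mathfrak U'_b$, and \eqref{fib} follows.

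Suppose that $U'_b(F)=\varnothing$. If $U_b(F)=\varnothing$, there is nothing to prove. Otherwise $\Pic^j_{C_b}(F)=\varnothing$, so the period exceeds $1$. By Theorem \ref{lic}, $\exp(2\pi i\ob)$ is then a nontrivial character of the compact group $\Pic^0_{C_b}(F)$. Its integral vanishes, so both sides of \eqref{fib} are zero.
\end{proof}

Theorem \ref{odd} follows from Theorems \ref{main} and \ref{primitive} and G\"ottsche's formula \cite{Got}.

\begin{Rem}
Let $h_d(x,y)$ be the Hodge polynomial of the smooth moduli spaces with $v^2=d$ in Theorem \ref{primitive}. M\"obius inversion of \eqref{P} turns Theorem \ref{main} into a multiple cover formula for the Hodge-theoretic Donaldson--Thomas invariants of the total space of $K_Y$. For admissible $v$ it reads
\[
e(\epsilon(\bv))=\sum_{n\mid m}\frac1n\cdot\frac{(xy)^{-v^2/2n}}{(xy)^n-1}\,h_{v^2/n^2}(x^n,y^n).
\]
In rank zero, Theorem \ref{main} shows that the intersection Hodge numbers of $M_{H,Y}((0,\beta,\chi),L)$ are independent of $\chi\ne0$, whenever $\beta^2>0$ and $\beta\notin\pi_*\mathrm{NS}(\tilde Y)$.
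\end{Rem}

\begin{Rem}\label{fail}
Admissibility cannot be dropped. For $v=2v_0$ with $v_0^2=1$, the appendix of \cite{NY} exhibits a uniruled moduli space. Its intersection cohomology has no class of type $(5,0)$, unlike the cohomology of the Calabi--Yau fivefolds with $v^2=4$. In our proof, the cancellation in Lemma \ref{constant} breaks down for symbols with invertible Higgs field. These correspond to sheaves on the K3 cover.
\end{Rem}

\end{document}
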